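\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Asymptotic Enumeration of Pattern-Avoiding Rooted Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rooted labeled forest avoids a permutation pattern if none of its downward paths contains the pattern. Ren proved that the number $f_n$ of $n$-vertex forests avoiding a given pattern is $n!\rho^{-n}e^{o(n)}$ for a constant $\rho$. We show that the last factor is $n^{O(1)}$ for every pattern, and we prove the conjecture of Garg and Peng that $f_{n+1}/f_n-f_n/f_{n-1}$ converges to $1/\rho$. Both results hold for all sets of patterns to which Ren's theorem applies. The accompanying conjecture that this convergence is eventually monotonic is false. We then prove a forest analogue of Regev's theorem on monotone patterns. The subexponential factor is asymptotic to $1/(\rho\log n)$ for $123$, and it equals $\exp\bigl(-(1+o(1))(\frac{k-2}{k-3}\log n)^{(k-3)/(k-2)}\bigr)$ for $12\cdots k$ with $k\ge4$. In particular, none of these counting sequences is P-recursive.
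\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotic number of rooted forests avoiding a permutation pattern. An unordered rooted labeled forest \emph{avoids} a pattern if the labels along every downward path form a sequence avoiding it. The notion is due to Anders and Archer \cite{AA}, who counted the forests avoiding several sets of short patterns. Garg and Peng \cite{GP} found recurrences for $213$ and for the monotone patterns, as well as families of patterns with equal counts, and Ren \cite{RenW} found further such families. Given a set $S$ of patterns, we write $f_n=f_n(S)$ and $t_n=t_n(S)$ for the numbers of forests and trees on $[n]=\{1,\dots,n\}$ that avoid every pattern in $S$.

The number of permutations avoiding a single pattern has a finite exponential growth rate, by work of Arratia \cite{Arr} and Marcus and Tardos \cite{MT}. The subexponential factor is known only in special cases. For monotone patterns, Regev \cite{Reg} showed that it is asymptotic to a constant times a power of $n$, and Gessel \cite{Ges} showed that the counting sequence is P-recursive. For $1324$, numerical evidence points to a stretched exponential factor \cite{CGZ}. Garg and Peng proposed the following picture for forests.

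\begin{conjecture}[{\cite[Conjecture 7.2]{GP}}]\label{conj:GP}
Let $S$ be a set of patterns.
\begin{enumerate}
\item[(i)] The sequences $f_n^{1/n}/n$ and $t_n^{1/n}/n$ have a common limit $C_S$.
\item[(ii)] If $C_S>0$, then $f_{n+1}/f_n-f_n/f_{n-1}$ and $t_{n+1}/t_n-t_n/t_{n-1}$ converge to $eC_S$.
\item[(iii)] If $C_S>0$, then both sequences in \textup{(ii)} are eventually monotonic.
\end{enumerate}
\end{conjecture}

Call $S$ \emph{uncovered} if no pattern in $S$ begins with its smallest entry, or if none begins with its largest entry. Every single pattern of length at least $2$ forms an uncovered set.

\begin{theorem}[{\cite[Theorem 1.2]{RenS}}]
Conjecture~\ref{conj:GP}\textup{(i)} holds for every uncovered set.
\end{theorem}

This determines $f_n$ up to a factor $e^{o(n)}$. To our knowledge, no finer asymptotic estimate has been proved for any single pattern of length at least $3$. Our first theorem reduces the uncertainty to a polynomial factor and proves part (ii) for all uncovered sets. We leave aside the empty set, for which Cayley's formula applies.

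\begin{theorem}\label{thm:general}
Let $S$ be a nonempty uncovered set of patterns, and let $\rho=1/(eC_S)$.
\begin{enumerate}
\item[(a)] There is a constant $C$, computable from the length of a shortest pattern in $S$, such that
\[n^{-C}\le \frac{t_n\rho^n}{n!}\le\frac{f_n\rho^n}{n!}\le n^{C}\qquad(n\ge2).\]
\item[(b)] We have
\[\frac{f_{n+1}}{f_n}-\frac{f_n}{f_{n-1}}=\frac1\rho+O(n^{-1/5}),\qquad \frac{t_{n+1}}{t_n}-\frac{t_n}{t_{n-1}}=\frac1\rho+O(n^{-1/5}).\]
\end{enumerate}
\end{theorem}

Thus stretched exponential factors never occur for these sets. Part (a) also shows that the single number $f_n$ determines $C_S$ to within an explicit $O(\log n/n)$. This supplies the convergent upper bounds on $C_S$ sought in \cite[Section 3.2]{RenS}. Part (iii) of the conjecture, on the other hand, fails even for uncovered sets.

\begin{proposition}\label{prop:nonmono}
For $S=\{213,312,321\}$, neither sequence in Conjecture~\ref{conj:GP}\textup{(ii)} is eventually monotonic.
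\end{proposition}

Our second theorem is the analogue for forests of Regev's theorem. The subexponential factor turns out not to be a power of $n$.

\begin{theorem}\label{thm:monotone}
Let $\rho_k=1/(eC_{\{12\cdots k\}})$. Then
\[f_n(123)\sim\frac{n!}{\rho_3^{\,n+1}\log n},\]
and for each $k\ge4$,
\[f_n(12\cdots k)=\frac{n!}{\rho_k^{\,n}}\exp\left(-(1+o(1))\left(\frac{k-2}{k-3}\log n\right)^{\frac{k-3}{k-2}}\right).\]
\end{theorem}

For example, the factor for $1234$ is $\exp(-(1+o(1))\sqrt{2\log n})$. By \cite[Theorem 1.2]{GP}, the same formulas hold for $12\cdots(k-2)k(k-1)$. Ren \cite[Section 4]{RenS} asked whether $f_n/n!\sim an^b\rho^{-n}$ for suitable constants $a$ and $b$ whenever $S$ is uncovered. Theorem~\ref{thm:monotone} shows that the answer is no. It also shows that Gessel's theorem has no analogue for forests.

\begin{corollary}\label{cor:prec}
For every $k\ge3$, the sequence $f_n(12\cdots k)$ is not P-recursive.
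\end{corollary}

Several ideas in the proofs come from earlier work. The inequality $t_{n+1}\ge f_n$ is the starting point of \cite{RenS}. Our random forests are Boltzmann models \cite{DFLS}, and the use of many independent local changes to prove a ratio theorem goes back to Kesten \cite{Kes}. The thresholds in Section~\ref{sec:monotone} are a continuous form of the parameters in the recurrence of \cite[Section 3.3]{GP}.

Section~\ref{sec:prelim} introduces forests with real labels. In Section~\ref{sec:general} we prove Theorem~\ref{thm:general} and Proposition~\ref{prop:nonmono}. Section~\ref{sec:monotone} contains the proofs of Theorem~\ref{thm:monotone} and Corollary~\ref{cor:prec}, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All forests are rooted and unordered, with distinct labels. Roots have depth $1$. Throughout, $S$ is a nonempty uncovered set. Reversing the order of the labels replaces each pattern by its complement without changing $f_n$ or $t_n$, so we assume that no pattern in $S$ begins with $1$. By the Marcus--Tardos theorem \cite{MT}, there is a constant $L\ge1$, computable from the length of a shortest pattern in $S$, such that at most $L^\ell$ permutations of each length $\ell$ avoid $S$.

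Let
\[F(x)=\sum_{n\ge0}\frac{f_nx^n}{n!},\qquad T(x)=\sum_{n\ge1}\frac{t_nx^n}{n!},\]
so that $F=e^T$. Their common radius of convergence is $\rho=1/(eC_S)$. Increasing forests avoid $S$, so $n!\le f_n\le(n+1)^{n-1}$ and $1/e\le\rho\le1$.

It is convenient to take the labels in a real interval $I$ of length $x$. A forest with $n$ such labels consists of a forest on $[n]$ and a point of the simplex $\{a_1<\dots<a_n\}\subset I^n$. Lebesgue measure on these simplices defines the \emph{weight} of a family of forests. Thus the forests and trees avoiding $S$ have weights $F(x)$ and $T(x)$. Suppose a family is defined by order relations among the labels and finitely many fixed thresholds. Then its weight is a power series, with nonnegative coefficients, in the lengths of the gaps between the thresholds.

Given a word $w$ of labels, a forest is \emph{allowed below $w$} if $w$ followed by any of its downward paths avoids $S$. Let $F_w$ and $T_w$ be the weights of the forests and trees allowed below $w$. Then $F_w=e^{T_w}$, and deleting letters from $w$ can only increase these quantities. If $F_w<\infty$, dividing by $F_w$ gives a random forest whose trees form a Poisson process, with the weight as its intensity. In particular, if a family of trees allowed below $w$ has weight $D$, then the forests allowed below $w$ that use a tree from this family have weight $F_w(1-e^{-D})\le F_wD$.

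\begin{lemma}\label{lem:depth}
The pairs consisting of a tree allowed below $w$ and a vertex of depth $\ell$ in it have total weight at most $(LT_w)^\ell/\ell!$. The same holds if only trees with at most $n$ vertices are counted, both in the pairs and in $T_w$.
\end{lemma}

\begin{proof}
Cut the edges on the path from the root to the chosen vertex. This gives a sequence of $\ell$ trees, each allowed below $w$, whose roots form a word avoiding $S$. The map is injective and preserves weight. All sequences of $\ell$ trees together have weight $T_w^\ell$. By symmetry, each relative order of the roots accounts for a fraction $1/\ell!$ of this weight.
\end{proof}

We write $\log^+u=\max(\log u,0)$, and $A\asymp B$ means that $A=O(B)$ and $B=O(A)$.

\section{Forests avoiding an uncovered set}\label{sec:general}

\subsection{Polynomial bounds}

We begin by showing that $F$ blows up at $\rho$ at a polynomial rate.

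\begin{lemma}\label{lem:F}
For $0<x<\rho$, we have $(L\log(\rho/x))^{-1/L}\le F(x)\le1/(\rho-x)$.
\end{lemma}

\begin{proof}
Placing a new root with the smallest label above a forest shows that $t_{n+1}\ge f_n$. Hence $T'\ge F$ and $(1/F)'\le-1$. Integrating from $x$ to $\rho$ gives the upper bound.

Let $T_{[n]}$ be the truncation of $T$ at degree $n$. Summing Lemma~\ref{lem:depth} over $\ell$ gives $xT_{[n]}'(x)\le\exp(LT_{[n]}(x))$ for all $x>0$. Therefore, for $x'>\rho$,
\[e^{-LT_{[n]}(x)}\le e^{-LT_{[n]}(x')}+L\log(x'/x).\]
Let $n\to\infty$ and then $x'\to\rho$.
\end{proof}

Put $x_n=\rho(1-1/n)$, so that $F(x_n)\le en$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
For the upper bound, $f_n\rho^n/n!\le(1-1/n)^{-n}F(x_n)\le4en$.

For the lower bound we prune large trees to exactly $n$ vertices. By Lemma~\ref{lem:F}, we can choose $x<\rho$ so that the $S$-avoiding trees with at least $n$ vertices have weight exactly $1$. The smaller trees have weight at most $T_{[n-1]}(\rho)\le eT(x_n)$, so
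\[T(x)\le1+e\log(en).\]
Let $h=\lceil2eLT(x)\rceil$. By Lemma~\ref{lem:depth}, the trees of depth at least $h$ have weight at most $1/2$. So the trees with at least $n$ vertices and depth less than $h$ have weight at least $1/2$.

Given such a tree, order the children of each vertex by increasing size of their subtrees, breaking ties by label. Keep the first $n$ vertices in preorder. Let $v$ be the last vertex kept, and let $v_1,\dots,v_\ell=v$ be the path from the root to $v$. The discarded vertices form an $S$-avoiding forest $B$, each of whose trees hung from some $v_j$.

A tree of $B$ that hung from $v_j$, with $j<\ell$, is at least as large as the original subtree at $v_{j+1}$. It is therefore larger than every tree that hung from $v_{j+1},\dots,v_\ell$. So if the trees of $B$ are listed by decreasing size, with ties broken by root label, their indices $j$ form a weakly increasing sequence. If $B$ has $m$ trees, there are at most $2^{m+h}$ such sequences. The original tree is determined by the kept tree, the vertex $v$, the forest $B$, and this sequence. Consequently
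\[\frac12\le\frac{t_nx^n}{n!}\cdot n\sum_{m\ge0}2^{m+h}\frac{T(x)^m}{m!}=\frac{t_nx^n}{n!}\cdot n\,2^he^{2T(x)}.\]
Since $x<\rho$, this gives $t_n\rho^n/n!\ge n^{-C}$ with $C$ computable from $L$.
\end{proof}

\subsection{Differences of consecutive ratios}

We will write the size of a random forest as a mixture of compound Poisson variables whose standard deviations are much larger than $\sqrt n$. The next lemma describes one such variable.

\begin{lemma}\label{lem:poisson}
Fix $A>0$, let $n$ be large, and put $M=n^{1/4}\log^2n$ and $\delta=n^{-0.6}$. Let $Y=\sum_{j\le M}jX_j$, where the $X_j$ are independent Poisson variables whose means satisfy $\nu_1\ge n^{0.7}$ and $\sum_j\nu_j\le n^{0.76}$. Put $q(j)=\PP(Y=j)$. If $n/2\le m\le n$ and $\max_{|j-m|\le1}q(j)\ge n^{-A}$, then
\[|q(m\pm1)-q(m)|\le\delta q(m),\qquad|q(m+1)-2q(m)+q(m-1)|\le\delta^2q(m).\]
\end{lemma}

\begin{proof}
Let $K(\theta)=\sum_j\nu_j(e^{j\theta}-1)$, and let $\mu=K'(0)$ and $\sigma^2=K''(0)$ be the mean and variance of $Y$. Since $\sigma^2\ge\nu_1$, we have $\sigma/M\ge n^{0.09}$. Also $K''(\theta)\asymp\sigma^2$ for $|\theta|\le1/M$. Chernoff's inequality with parameter $\pm1/\sigma$ gives $|m-\mu|=O(\sigma\log n)$. As $\sigma^2\le M\mu$, this forces $\mu\sim m$. The Cauchy--Schwarz inequality now gives
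\[\sigma^2\ge\frac{\mu^2}{\sum_j\nu_j}\ge\frac{n^{1.24}}{5}.\]

There is thus a $\theta=O(\log n/\sigma)$ with $K'(\theta)=m$. The tilted law $\widetilde q(j)=q(j)e^{\theta j-K(\theta)}$ is compound Poisson with parameters $\nu_je^{j\theta}\asymp\nu_j$, mean $m$, and variance $\widetilde\sigma^2\asymp\sigma^2$. Let $\varphi$ be its characteristic function. For $|u|\le1/M$ and an absolute constant $c>0$,
\[|\varphi(u)|\le e^{-c\sigma^2u^2},\qquad\varphi(u)e^{-imu}=\exp\bigl(-\widetilde\sigma^2u^2/2+O(M\sigma^2|u|^3)\bigr).\]
For $1/M\le|u|\le\pi$, the term $j=1$ alone gives $|\varphi(u)|\le\exp(-n^{0.1})$. By Fourier inversion, $\widetilde q(m)\asymp1/\sigma$, and the first and second differences of $\widetilde q$ are $O(\sigma^{-2})$ and $O(\sigma^{-3})$. Finally,
\[\frac{q(m\pm1)}{q(m)}=e^{\mp\theta}\frac{\widetilde q(m\pm1)}{\widetilde q(m)}.\]
So the first and second differences of $q$ at $m$, divided by $q(m)$, are $O(\log n/\sigma)$ and $O(\log^2n/\sigma^2)$.
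\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
We treat forests and trees together. Take labels in an interval of length $x=x_n$, and sample an $S$-avoiding forest, or tree, with probability proportional to weight. Let $N$ be its size, and put $P_j=\PP(N=j)$. By part (a) and Lemma~\ref{lem:F}, there is a constant $C'$ with $P_j\ge n^{-C'}$ for $|j-n|\le1$. Call a quantity \emph{negligible} if it is smaller than every power of $1/n$ for large $n$.

We have $T(x)=O(\log n)$. By Lemma~\ref{lem:depth}, the expected size is polynomial in $n$, and the depth exceeds $\log^2n$ with negligible probability. Given the labels on its path from the root, a vertex has a Poisson number of children with mean at most $T(x)$. Hence, outside an event of negligible probability, the depth, the number of trees, and the number of children of every vertex are all at most $\log^2n$.

Mark each vertex independently with probability $p=n^{-1/4}$. The \emph{core} $\Sigma$ consists of the marked vertices and their ancestors, with their labels and marks. In the tree case we always include the root. What remains is a collection of unmarked trees, each hanging from a core vertex or, in the forest case, standing alone. Given $\Sigma$, these trees form independent Poisson processes, one for each place of attachment. The intensity at a place is the weight on the trees allowed there, multiplied by $(1-p)^{\text{size}}$. Hence, given $\Sigma$,
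\[N=|\Sigma|+\sum_{j\ge1}jX_j,\]
where the $X_j$ are independent Poisson variables with means
\begin{equation}\label{eq:nu}
\nu_j\le(|\Sigma|+1)(1-p)^j\,\frac{t_jx^j}{j!}.
\end{equation}

Call $\Sigma$ \emph{typical} if $|\Sigma|\le n^{3/4}\log^3n$ and $\nu_1\ge n^{0.7}$. We claim that the event that $|N-n|\le1$ and $\Sigma$ is not typical has negligible probability. Fix a forest of this size that obeys the bounds on depth, trees, and children. Apart from a negligible probability, it receives at most $2pn$ marks, which gives the bound on $|\Sigma|$. The forest has at least $N/\log^2n$ leaves, so at least $N/\log^4n-1$ of its vertices have a child that is a leaf. Choose one such child for each of them. The resulting pairs are disjoint, and a pair contributes to $X_1$ if its parent is marked and its leaf is not. So $X_1\ge n^{0.74}$, apart from a negligible probability. But $\PP(X_1\ge n^{0.74},\ \nu_1<n^{0.7})$ is negligible, which proves the claim.

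For typical $\Sigma$, inequality \eqref{eq:nu} shows that $\sum_j\nu_j\le n^{0.76}$ and that $\sum_{j>M}\nu_j$ is negligible. Apply Lemma~\ref{lem:poisson} with $m=n-|\Sigma|$ and $A=C'+2$, and average over $\Sigma$. The cores for which the lemma's last hypothesis fails contribute $O(n^{-A})$ to each of $P_{n-1},P_n,P_{n+1}$. We obtain
\[P_{n\pm1}=(1+\eps_\pm)P_n,\qquad\eps_\pm=O(\delta),\qquad\eps_++\eps_-=O(\delta^2).\]
Let $a_n$ denote $f_n$ or $t_n$, as appropriate. Since $P_j$ is proportional to $a_jx^j/j!$,
\[x\left(\frac{a_{n+1}}{a_n}-\frac{a_n}{a_{n-1}}\right)=(n+1)(1+\eps_+)-\frac n{1+\eps_-}=1+O(\delta+n\delta^2)=1+O(n^{-1/5}).\qedhere\]
\end{proof}

\subsection{Failure of monotonicity}

\begin{proof}[Proof of Proposition~\ref{prop:nonmono}]
Anders and Archer \cite{AA} showed that for this set, $f_n$ is the number of ordered set partitions of $[n]$. Hence $F(x)=1/(2-e^x)$ and $\rho=\log2$. Also $T'=2F-1$, so $t_{n+1}=2f_n$ for $n\ge1$, and it is enough to consider forests.

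The poles of $F$ are the points $\rho+2\pi ij$ with $j\in\mathbb Z$. Put $\zeta=\rho/(\rho+2\pi i)$. For some $\eta<|\zeta|$,
\[f_n=\frac{n!}{2\rho^{n+1}}\bigl(1+2\operatorname{Re}\zeta^{n+1}+O(\eta^n)\bigr),\]
and therefore
\[\frac{f_{n+1}}{f_n}-\frac{f_n}{f_{n-1}}-\frac1\rho=\frac{2n}\rho\operatorname{Re}\bigl(\zeta^n(\zeta-1)^2\bigr)+O(|\zeta|^n).\]
Since $0<|\arg\zeta|<\pi/2$, the argument of $\zeta^n(\zeta-1)^2$ is infinitely often within $\pi/4$ of $0$, and infinitely often within $\pi/4$ of $\pi$. So the left side tends to $0$ and changes sign infinitely often.
\end{proof}

\section{Forests avoiding $k(k-1)\cdots1$}\label{sec:monotone}

In this section we fix $k\ge3$, put $d=k-1$, and take $S=\{k(k-1)\cdots1\}$. All labels lie in $(0,\rho)$. Most of the work goes into estimating $F(\rho-y)$ as $y\to0$. To do this, we measure how much weight is lost when decreasing sequences of various lengths are forbidden among the smallest labels.

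\subsection{Thresholds}

\begin{definition}
A \emph{chain} is a sequence of vertices with decreasing labels, each an ancestor of the next. It lies \emph{below $c$} if all its labels are less than $c$. A \emph{state} is a vector $z=(z_1,\dots,z_d)$ with $\rho\ge z_1\ge\dots\ge z_d\ge0$, and we put $z_0=\rho$. A forest is \emph{$z$-admissible} if, for each $0\le i\le d$, it has no chain of length $k-i$ below $z_i$. Let $\Phi(z)$ be the weight of the $z$-admissible forests.
\end{definition}

We omit trailing zeros, so that $(t,b)$ means $(t,b,0,\dots,0)$. The state $c\one_i$ has its first $i$ coordinates equal to $c$ and the rest zero, and $\vee$ denotes the coordinatewise maximum. If $z_j<a<z_{j-1}$, let $z^a$ be obtained from $z$ by replacing $z_j$ with $a$. A tree with root $a$ is $z$-admissible exactly when $a>z_d$ and the forest below its root is $z^a$-admissible. Define
\[V(z)=\int_{z_d}^{z_1}\Phi(z^a)\,da,\qquad G(z)=\exp\left(-\int_{z_1}^\rho\Phi(z^t)\,dt\right).\]
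Then $V(z)$ and $-\log G(z)$ are the weights of the $z$-admissible trees with root less than and greater than $z_1$, respectively. Hence $\Phi=e^V/G$. In each coordinate $\Phi$ is nonincreasing and $G$ is nondecreasing, while $V$ is nonincreasing in $z_2,\dots,z_d$.

If $z_d>0$, all these quantities are finite, and $\frac d{dt}G(z^t)=\Phi(z^t)G(z^t)=e^{V(z^t)}$ for $t>z_1$. Therefore
\begin{equation}\label{eq:G}
G(z)=1-\int_{z_1}^\rho e^{V(z^t)}\,dt.
\end{equation}
By monotone convergence, this also holds when $z_d=0$. For $1\le i\le d$, put
\[\psi_i(c)=G(c\one_i).\]
The function we want is $\psi_d(c)=1/F(\rho-c)$. By convention, $\Phi=0$ and $G=1$ at $z\vee c\one_{d+1}$, so that $\psi_{d+1}=1$. We also set $\psi_i(c)=1$ for $\rho\le c\le1$.

Lemma~\ref{lem:F} gives $G(0)=0$, so \eqref{eq:G} yields $\psi_1(c)=\int_0^ce^{V(t)}dt\ge c$. It follows that $\Phi(t)$ is finite for almost every $t>0$, and hence for every $t>0$ by monotonicity. So $\Phi(z)$ and $V(z)$ are finite whenever $z_1>0$. The functions $\psi_i$ are nondecreasing, and they are continuous by dominated convergence. They satisfy $c\le\psi_1(c)\le\dots\le\psi_{d+1}(c)$. Equation \eqref{eq:G} also gives
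\begin{equation}\label{eq:Gtb}
G(t,b)=\psi_2(b)+\int_b^te^{V(t',b)}\,dt'\ge\psi_2(b)+t-b.
\end{equation}

Now fix $2\le i\le d$ and $0<c<\rho$, and call a chain of length $k-i$ below $c$ \emph{bad}. For a state with $z_1\ge c$, put $z^*=z\vee c\one_i$ and
\[E(z)=V(z)-V(z^*),\qquad\Gamma(z)=G(z^*)-G(z)=\int_{z_1}^\rho\bigl(e^{V(z^t)}-e^{V((z^t)^*)}\bigr)dt.\]
Here $E(z)$ is the weight of the $z$-admissible trees that have root less than $z_1$ and contain a bad chain. The integrand is the weight of the $z^t$-admissible forests that have all roots less than $t$ and contain a bad chain. It lies between $E(z^t)$ and $e^{V(z^t)}E(z^t)$. These descriptions show that $E$ is nonincreasing in $z_2,\dots,z_d$ and that $\Gamma$ is nonincreasing in every coordinate. In particular $\Gamma(z)\le\Gamma(c)\le\psi_i(c)$, so
\begin{equation}\label{eq:subadd}
G(z\vee c\one_i)\le G(z)+\psi_i(c).
\end{equation}
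This inequality is trivially true for $i=d+1$ as well. From $\Phi=e^V/G$ we get
\begin{equation}\label{eq:diff}
\frac{\Gamma(z)}{G(z)G(z^*)}\le\Phi(z)-\Phi(z^*)\le\Phi(z)\left(E(z)+\frac{\Gamma(z)}{G(z)}\right).
\end{equation}

Suppose that $z=(t)$ with $t\ge c$, or that $i\ge3$ and $z=(t,b)$ with $b\ge c$. Splitting according to the label of the root gives
\begin{equation}\label{eq:E}
E(z)=\omega(z)+\int_c^{z_1}\bigl(\Phi(z^a)-\Phi((z^a)^*)\bigr)da,
\end{equation}
where
\[\omega(z)=\int_0^c\bigl(\Phi(z^a)-\Phi(z^*\vee a\one_{i+1})\bigr)da.\]
For $a<c$ we have $z\le z^a\le z^*$. So the last integrand lies between $\Phi(z^*)-\Phi(z^*\vee a\one_{i+1})$ and $\Phi(z)-\Phi(z\vee c\one_{i+1})$. Integrating over the first coordinate, and using the definition of $G$ together with \eqref{eq:subadd}, we find
\begin{equation}\label{eq:source}
\int_0^c\log^+\frac{\psi_{i+1}(a)}{G(z^*)}\,da\le\int_{z_1}^\rho\omega(z^t)\,dt\le c\log\left(1+\frac{\psi_{i+1}(c)}{G(z)}\right).
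\end{equation}
The choice $z=(c)$ gives
\begin{equation}\label{eq:psilower}
\psi_i(c)\ge\int_0^c\log^+\frac{\psi_{i+1}(a)}{\psi_i(c)}\,da.
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] For $2\le i\le d$, we have $\psi_i(c)/c\to\infty$ as $c\to0$.
\item[(b)] We have $V(z)\to0$ uniformly as $z_1\to0$.
\item[(c)] Fix $t_0>0$. The $(t_0)$-admissible forests with at least one label less than $c$ have weight $O(c)$. Those with at least two such labels have weight $O(c^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\psi_{i+1}(a)\ge Ka$ for all $a\le c$, then \eqref{eq:psilower} shows that $r=\psi_i(c)/c$ satisfies $r+\log r\ge\log K-1$. Use downward induction on $i$, starting from $\psi_{d+1}=1$.

(b) It suffices to consider $z=(t)$. The function $W(y)=V((t)\vee y\one_d)$ is continuous on $[0,t]$ and vanishes at $y=t$. Since $\Phi=e^V/G$,
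\[W(y)\le\beta(t)e^{W(y)},\qquad\text{where }\beta(t)=\int_0^t\frac{db}{\max(t,\psi_2(b))}.\]
By (a), $\beta(t)\to0$ as $t\to0$. Once $\beta(t)<1/e$, the function $W$ cannot take the value $1$. Thus $W<1$ throughout, and $V(t)=W(0)\le e\beta(t)$.

(c) These forests are the ones allowed below the one-letter word $t_0$, and $\Phi(t_0)<\infty$. By Lemma~\ref{lem:depth}, the trees with a chosen vertex have finite total weight. The trees with root less than $c$ have weight at most $c\Phi(t_0)$. Summing over the parent, the trees with a chosen vertex of label less than $c$ have weight $O(c)$. For two such vertices in one tree, sum over their last common ancestor and apply this bound to each of them. The bounds for forests follow because the trees form a Poisson process.
\end{proof}

\subsection{Relations among the functions $\psi_i$}

We pass to a logarithmic scale. For $s\ge0$, define
\[h_i(s)=\log\frac{\psi_i(e^{-s})}{e^{-s}},\qquad\tau_i(s)=s-h_i(s),\qquad\kappa(s)=e^{h_2(s)},\qquad H(s)=\int_0^s\frac{du}{\kappa(u)}.\]
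Each $\tau_i$ is nonnegative and nondecreasing, $\kappa\ge1$, and $h_{d+1}(s)=s$. We also write $J(a,a')=\int_a^{a'}db/\psi_2(b)$, so that $H(s)=J(e^{-s},1)$.

The next proposition is the main step. It says roughly that $h_i$ is the increase of $H$ over a window of length $h_{i+1}$, while $H$ grows at the rate $1/h_3$.

\begin{proposition}\label{prop:relations}
For each $\eps\in(0,1)$ there is a constant $C_\eps$ such that, for all $s\ge0$,
\begin{equation}\label{eq:K}
\int_0^\infty\max\bigl(h_3(s+u)-u-\log\kappa(s),0\bigr)e^{-u}du\le\kappa(s)\le(1+\eps)h_3(s)+C_\eps,
\end{equation}
and, for $3\le i\le d$,
\begin{align}
h_i(s)&\le(1+\eps)\bigl(H(s)-H(\tau_{i+1}(s))\bigr)+\log(1+h_{i+1}(s))+C_\eps,\label{eq:U}\\
h_i(s)&\ge(1-\eps)\bigl(H(s)-H(\tau_{i+1}(s+1))\bigr)-C_\eps.\label{eq:L}
\end{align}
\end{proposition}

For the proof, let $\eps$ be small. By Lemma~\ref{lem:basic}, we can choose $t_0=t_0(\eps)<\rho$ so that
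\begin{equation}\label{eq:t0}
V(z)\le\eps\quad\text{if }z_1\le t_0,\qquad\qquad\psi_2(b)\ge\eps^{-3}b\quad\text{if }b\le t_0.
\end{equation}
The notation $O_\eps$ allows dependence on $\eps$, whereas $O$ does not. We state the estimate behind \eqref{eq:U} separately, since it is needed twice.

\begin{lemma}\label{lem:gronwall}
Suppose that $d\ge3$, $c\le b_0\le\min(t_0,Y)$, and $Y\le1$. Put $\Lambda(b)=\log(1+Y/\psi_2(b))$. Let $E,\Gamma,\omega$ be any bounded nonnegative functions on the states with $z_1\ge c$ and no coordinate in $(0,c)$, with $E$ nonincreasing in $z_2,\dots,z_d$ and $\Gamma$ nonincreasing in every coordinate. Suppose there are constants $\eta,K\ge0$ such that, whenever $b_0\le b\le t\le t_0$ and $z=(t,b)$,
\begin{gather*}
E(z)\le\omega(z)+\int_c^t\Phi(z^a)\left(E(z^a)+\frac{\Gamma(z^a)}{G(z^a)}\right)da,\\
\Gamma(b,b)\le\eta+e^\eps\int_b^{t_0}(E+\omega)(t',b)\,dt',\qquad\eta+\int_b^{t_0}\omega(t',b)\,dt'\le K\Lambda(b).
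\end{gather*}
Then
\[\Gamma(b_0,b_0)=O\Bigl(K(1+\Lambda(b_0))\,e^{(1+O(\eps))J(b_0,Y)}\Bigr).\]
\end{lemma}

\begin{proof}
Put $\gamma(b)=\Gamma(b,b)$. In the first hypothesis, the terms $\Phi(z^a)E(z^a)$ contribute at most $V(z)E(z)\le\eps E(z)$. With $a'=\max(a,b)$ we have $z^a\ge(t,a')$, so \eqref{eq:Gtb} gives
\[(1-\eps)E(t,b)\le\omega(t,b)+e^\eps\int_0^t\frac{\gamma(a')}{(\psi_2(a')+t-a')^2}\,da.\]
Now integrate over $t$. The range $a<b$ contributes at most $e^\eps b\gamma(b)/\psi_2(b)\le\eps\gamma(b)$, which we absorb into $\gamma(b)$ on the left side of the second hypothesis. For some $\lambda=1+O(\eps)$, the result is
\[\gamma(b)\le O(K)\Lambda(b)+\lambda\int_b^{t_0}\frac{\gamma(a)}{\psi_2(a)}\,da.\]
By Gr\"onwall's inequality,
\[\gamma(b_0)\le O(K)\left(\Lambda(b_0)+\int_{b_0}^{t_0}\Lambda(a)\,e^{\lambda J(b_0,a)}\frac{\lambda\,da}{\psi_2(a)}\right).\]
The range $a\le Y$ contributes at most $\Lambda(b_0)e^{\lambda J(b_0,Y)}$ to this integral. For $Y<a\le t_0$, we have $\Lambda(a)\le Y/a$ and $\lambda/\psi_2(a)\le1/(2a)$, and therefore $e^{\lambda J(Y,a)}\le(a/Y)^{1/2}$. So this range contributes at most $e^{\lambda J(b_0,Y)}$.
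\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
Put $c=e^{-s}$. The lower bound in \eqref{eq:K} is \eqref{eq:psilower} with $i=2$, and it is trivial when $c\ge\rho$. For the other bounds we may assume $c<t_0$, and it is enough to prove them with $O(\eps)$ in place of $\eps$. A bad chain has one vertex if $i=d$ and at least two otherwise. So Lemma~\ref{lem:basic}(c) gives
\begin{equation}\label{eq:far}
\Gamma(t_0)=O_\eps(c\,\psi_{i+1}(c)).
\end{equation}

\smallskip\noindent\emph{The upper bound in \eqref{eq:K}.}
Take $i=2$. For $z=(t)$, the integral in \eqref{eq:E} vanishes, so $E=\omega$. By \eqref{eq:source} and \eqref{eq:far},
\[\psi_2(c)=\psi_1(c)+\Gamma(c)\le e^\eps c+e^\eps c\,(1+h_3(s))+O_\eps(c).\]

\smallskip\noindent\emph{Proof of \eqref{eq:U}.}
Apply Lemma~\ref{lem:gronwall} with $b_0=c$, $Y=\psi_{i+1}(c)$, and $\eta=\Gamma(t_0)$. Its first hypothesis follows from \eqref{eq:diff} and \eqref{eq:E}, and its second from the integral formula for $\Gamma$. Since $\Lambda\ge Y/2$, the third holds with $K=O_\eps(c)$ by \eqref{eq:source} and \eqref{eq:far}. We have $\Lambda(c)\le1+h_{i+1}(s)$, and $\psi_2(c)=O(c(1+h_{i+1}(s)))$ by \eqref{eq:K}. Thus
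\[\psi_i(c)=\psi_2(c)+\Gamma(c,c)=O_\eps\Bigl(c\,(1+h_{i+1}(s))\,e^{(1+O(\eps))J(c,Y)}\Bigr).\]
This is \eqref{eq:U}, because $J(c,Y)=H(s)-H(\tau_{i+1}(s))$.

\smallskip\noindent\emph{Proof of \eqref{eq:L}.}
Now put
\[X=\psi_i(c),\qquad Y=\psi_{i+1}(c/e),\qquad Y'=\eps\min(Y/40,t_0).\]
We must show that $h_i(s)=\log(X/c)$ is at least $(1-O(\eps))J(c,Y)-O_\eps(1)$. Note that $Y/Y'=O_\eps(1)$, and that $J(c,X)\le\eps h_i(s)+O_\eps(1)$ by \eqref{eq:t0}. If $X\ge Y'$, then $J(X,Y)\le Y/X=O_\eps(1)$ and we are done.

Otherwise choose $c\le b_0<b_1$ with $\psi_2(b_0)=X$ and $\psi_2(b_1)=Y'$. Since $b_0\le X$ and $J(b_1,Y)\le Y/Y'$,
\begin{equation}\label{eq:Jsplit}
J(c,Y)\le J(b_0,b_1)+\eps h_i(s)+O_\eps(1).
\end{equation}
For $b_0\le b\le b_1$, let $z=(\psi_2(b)/\eps,b)$ and $g(b)=\Gamma(z)$. We bound $g(b)\ge\int_{z_1}^\rho E(z^t)\,dt$ from below, using the two terms of \eqref{eq:E} in turn.

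By \eqref{eq:Gtb} and \eqref{eq:subadd}, $G(z^*)\le4\psi_2(b)/\eps\le Y/10$. So by \eqref{eq:source}, the term $\omega$ contributes at least $(1-1/e)c\log10\ge c$.

In the other term, keep only the pairs $(t,a)$ with
\[a\le b_1,\qquad\psi_2(a)\ge\psi_2(b)/\eps^2,\qquad\eps\psi_2(a)\le t\le\psi_2(a)/\eps.\]
These satisfy $b<a<t$ and $z_1\le t\le t_0$, and $\Gamma(t,a)\ge g(a)$. Moreover $X\le\eps^2\psi_2(a)$, so \eqref{eq:Gtb} and \eqref{eq:subadd} give
\[G(t,a)\le G((t,a)^*)\le e^\eps(\psi_2(a)+t).\]
By the lower bound in \eqref{eq:diff}, each retained $a$ contributes at least
\[e^{-2\eps}g(a)\int_{\eps\psi_2(a)}^{\psi_2(a)/\eps}\frac{dt}{(\psi_2(a)+t)^2}\ge(1-4\eps)\frac{g(a)}{\psi_2(a)}.\]
The omitted values $a\in[b,b_1]$ form an initial interval with some right endpoint $b'$, and
\[J(b,b')\le\frac{b'}{\psi_2(b)}\le\frac{b'}{\eps^2\psi_2(b')}\le\eps.\]

Regard $g$ as a function of $u=J(b,b_1)$. We have shown that
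\[g(u)\ge c+(1-4\eps)\int_0^{\max(u-\eps,0)}g(u')\,du'.\]
Induction over intervals of length $\eps$ gives $g(u)\ge\frac c2e^{\mu u}$ with $\mu=(1-4\eps)e^{-\eps}$. Since $\Gamma\le X$, we conclude that $h_i(s)\ge\mu J(b_0,b_1)-\log2$. Together with \eqref{eq:Jsplit}, this proves \eqref{eq:L}.
\end{proof}

\subsection{Solving the relations}

From here on we use only Proposition~\ref{prop:relations} and the monotonicity of the $\tau_i$ to find $h_d$. The lower bound in \eqref{eq:K}, together with $\kappa\ge1$, has the following consequence:
\begin{equation}\label{eq:kappalower}
\text{if }h_3\ge B\text{ on }[s,s+1],\text{ then }B=O(\kappa(s)).
\end{equation}

\begin{lemma}\label{lem:window}
Let $3\le i\le d$. If $0\le s_0\le s_1$ and $\tau_{i+1}(s_1)\le s_0$, then
\[H(s_1)-H(s_0)=O\bigl((1+s_1-s_0)^{(i-2)/(i-1)}\bigr).\]
\end{lemma}

\begin{proof}
Let $i=3$ and $s_0\le s\le s_1-2$. By \eqref{eq:L} and the monotonicity of $\tau_4$, we have $h_3\ge\frac12(H(s)-H(s_0))-O(1)$ on $[s,s+1]$. So \eqref{eq:kappalower} gives $(H(s)-H(s_0))H'(s)=O(1)$. Integrating, and using $H'\le1$ on the remaining interval, proves this case.

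Suppose the statement holds for some $i<d$, and let $\tau_{i+2}(s_1)\le s_0$. Put $\ell=s_1-s_0$ and $\Delta=H(s_1)-H(s_0)\le\ell$. We may assume that $\Delta$ is large. Choose $s'$ with $H(s')-H(s_0)=\Delta/2$. By \eqref{eq:L}, we have $h_{i+1}\ge\Delta/8$ on $[s',s_1-1]$. Hence the inductive hypothesis applies to every subinterval of $[s',s_1-1]$ of length at most $\Delta/8$. It takes $O(\ell/\Delta)$ of these to cover $[s',s_1-1]$, so
\[\Delta/2-1=O\bigl((\ell/\Delta)\,\Delta^{(i-2)/(i-1)}\bigr).\]
Therefore $\Delta=O(\ell^{(i-1)/i})$.
\end{proof}

\begin{proposition}\label{prop:solve}
As $s\to\infty$, we have $\kappa(s)\asymp s^{1/(d-1)}$. If $d=2$, then $e^{h_d(s)}\sim s$. If $d\ge3$, then
\[h_d(s)\sim\left(\frac{d-1}{d-2}\,s\right)^{(d-2)/(d-1)}.\]
\end{proposition}

\begin{proof}
If $d=2$, then $h_3(s)=s$, and \eqref{eq:K} gives $e^{h_2(s)}=\kappa(s)\sim s$. Assume that $d\ge3$.

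\smallskip\noindent\emph{Step 1: orders of magnitude.}
Apply Lemma~\ref{lem:window} to the interval $[\tau_{i+1}(s),s]$ and substitute into \eqref{eq:U}. This gives $h_i=O((1+h_{i+1})^{(i-2)/(i-1)})$. Starting from $h_{d+1}(s)=s$, we get $h_i(s)=O(s^{(i-2)/(d-1)})$. By \eqref{eq:K}, it follows that $1/H'(s)=\kappa(s)=O(s^{1/(d-1)})$. Now \eqref{eq:L} gives the matching lower bounds for $h_d,h_{d-1},\dots,h_3$ in turn, and \eqref{eq:kappalower} gives the one for $\kappa$. Thus
\[h_i(s)\asymp s^{(i-2)/(d-1)}\quad(3\le i\le d+1),\qquad\kappa(s)\asymp s^{1/(d-1)}.\]

\smallskip\noindent\emph{Step 2: regularity.}
We claim that for $3\le i\le d$,
\begin{equation}\label{eq:regular}
h_i(s)\sim\int_{s-h_{i+1}(s)}^s\frac{du}{\kappa(u)},\qquad\text{and}\qquad h_i(s')\sim h_i(s)\ \text{ if }s'-s=o(h_{i+1}(s)).
\end{equation}
We use downward induction on $i$. If $s'-s=o(h_{i+1}(s))$, then $h_{i+1}(s')\sim h_{i+1}(s)$. This is clear for $i=d$, and it follows from the inductive hypothesis otherwise. So replacing $s$ by $s'$ moves each endpoint of $[\tau_{i+1}(s),s]$ by $o(h_{i+1}(s))$. The left endpoint is fixed at $0$ if $i=d$, and every other endpoint is asymptotic to $s$. By Step 1, moving the endpoints changes the integral in \eqref{eq:regular} by $o(h_i(s))$. The case $s'=s+1$ shows that the bounds \eqref{eq:U} and \eqref{eq:L} agree asymptotically, which proves the first assertion. The general case then proves the second.

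\smallskip\noindent\emph{Step 3: constants.}
We show that $h_i\sim\kappa^{i-2}$ for $3\le i\le d$, now by upward induction. For $i=3$ this follows from \eqref{eq:K}, \eqref{eq:regular}, and Fatou's lemma.

Suppose it holds for some $i<d$. Put $Q=\kappa/h_{i+1}^{1/(i-1)}$, and let $Q_+$ and $Q_-$ be the upper and lower limits of $Q$. Both are positive and finite by Step 1. By Step 2, $h_{i+1}$ is asymptotically constant on $[s-h_{i+1}(s),s]$. So \eqref{eq:regular} becomes
\[Q(s)^{i-2}\sim\int_0^1\frac{du}{Q(s-uh_{i+1}(s))}.\]
Hence $Q_+^{i-2}Q_-\le1\le Q_-^{i-2}Q_+$.

Suppose that $Q_+>Q_-$, and take a sequence of values of $s$ along which $Q(s)\to Q_+$. Since $\kappa^{i-2}\sim h_i$, the second assertion in \eqref{eq:regular} yields a fixed $u_0>0$ such that, far enough along this sequence,
\[Q(s-uh_{i+1}(s))\ge\frac{Q_++Q_-}{2}\qquad(0\le u\le u_0).\]
The first inequality above is then strict, so $Q_+^{i-2}Q_-<Q_-^{i-2}Q_+$. This is impossible for $i\ge3$. Therefore $Q_+=Q_-=1$, which means that $h_{i+1}\sim\kappa^{i-1}$.

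Finally, $H\sim h_d\sim\kappa^{d-2}$, so $H^{1/(d-2)}H'\to1$. Integrating gives the stated formula.
\end{proof}

\subsection{Passing to coefficients}

Take $z=y\one_d$ in \eqref{eq:G}. The integrand is a power series in $t-y$ and $\rho-t$, with nonnegative coefficients and constant term $1$. Integrating term by term gives
\begin{equation}\label{eq:renewal}
\frac1{F(x)}=1-\sum_{j\ge1}p_jx^j,\qquad p_j\ge0,\quad p_1=1.
\end{equation}
Since $F(x)\to\infty$ as $x\to\rho$, the numbers $p_j\rho^j$ form a probability distribution, and $f_n\rho^n/n!$ is its renewal sequence. We use the arithmetic case of Uchiyama's renewal theorem, which extends a theorem of Erickson \cite{Eri}.

\begin{theorem}[{\cite{Uch}}]\label{thm:uchiyama}
Let $\xi$ be a random positive integer with $\PP(\xi=1)>0$. Suppose that $m(n)=\sum_{0\le j<n}\PP(\xi>j)$ is slowly varying. Then the coefficient of $w^n$ in $1/(1-\EE w^\xi)$ is asymptotic to $1/m(n)$.
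\end{theorem}

To verify its hypothesis we need one more estimate.

\begin{lemma}\label{lem:slow}
The function $\psi_d(c)/c$ is slowly varying as $c\to0$.
\end{lemma}

\begin{proof}
For $d=2$ this follows from Proposition~\ref{prop:solve}, so let $d\ge3$. By \eqref{eq:renewal}, $\psi_d$ is concave, and thus $\psi_d(c)/c$ is monotone. It therefore suffices to show that $2\psi_d(c)-\psi_d(2c)=o(X)$, where $X=\psi_d(c)$. Fix $\eps$ and $t_0$ as in \eqref{eq:t0}, and let $c$ be so small that $c\le\eps X$.

We consider states $z$ with $2c\le z_1\le t_0$ and no coordinate in $(0,2c)$. Define $E$ and $\Gamma$ with $i=d$, so that they record the loss from forbidding labels in $(0,c)$. Forbidding labels in $(c,2c)$ instead causes the same loss. Splitting according to the root and using \eqref{eq:diff}, we get
\[E(z)\le c\,\Phi(z)+V(z)\bigl(E(z)+X/G(z)\bigr).\]
Hence $E=O(\eps X/G)$. The $z$-admissible trees with a label in $(0,c)$ therefore have weight at most $E+\Gamma/G\le2X/G$.

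Call a forest \emph{double} if it has labels in both $(0,c)$ and $(c,2c)$. Let $E_2(z)$ be the weight of the $z$-admissible double trees with root less than $z_1$. Let $\Gamma_2(z)$ be the integral, over $t>z_1$, of the weight of the $z^t$-admissible double forests with all roots less than $t$. These functions have the monotonicity required in Lemma~\ref{lem:gronwall}. Put $G_1=G(z\vee c\one_d)$ and $G_2=G(z\vee2c\one_d)$. By inclusion--exclusion and \eqref{eq:G},
\[\Gamma_2=2G_1-G-G_2.\]
The weight of all $z$-admissible double trees is
\[E_2+\log\frac{G_1^2}{GG_2}\le E_2+\frac{\Gamma_2}G+\frac{\Gamma^2}{G^2},\]
where we used $G_1^2-GG_2=\Gamma^2+G\Gamma_2$ and $G_2\ge G$.

A double forest either has a double tree or has two different trees, one meeting each interval. Splitting according to the root again, we obtain
\[E_2(z)\le2c\,\Phi(z)\frac{2X}{G(z)}+\int_{2c}^{z_1}\Phi(z^a)\left(E_2(z^a)+\frac{\Gamma_2(z^a)}{G(z^a)}+\frac{5X^2}{G(z)^2}\right)da.\]
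For the same reason, the integrand defining $\Gamma_2$ is at most $e^V(E_2+E^2)$. The range $t>t_0$ contributes $O_\eps(c^2)$ to $\Gamma_2$ by Lemma~\ref{lem:basic}(c), and this is at most $\eps X^2$ for small $c$. So $E_2$ and $\Gamma_2$ satisfy the first two hypotheses of Lemma~\ref{lem:gronwall}, with $2c$ in place of $c$, with $\eta=\eps X^2$, and with $\omega$ a constant multiple of $\eps X^2/G^2$.

Put $Y=\sqrt\eps X$, and choose $b_0$ with $\psi_2(b_0)=Y$. Proposition~\ref{prop:solve} gives $\psi_2(2c)=o(X)$, so $2c\le b_0\le t_0$ for small $c$. For $b\ge b_0$, inequality \eqref{eq:Gtb} gives
\[\eta+\int_b^{t_0}\omega(t,b)\,dt=O\bigl(\eps X^2/\psi_2(b)\bigr)=O(\sqrt\eps X)\,\Lambda(b).\]
Since $\Lambda(b_0)=\log2$ and $J(b_0,Y)\le1$, the lemma yields $\Gamma_2(b_0,b_0)=O(\sqrt\eps X)$. At the state $(b_0,b_0)$ we have $G=Y$ and $G_1\ge\psi_d(c)$, while $G_2\le Y+\psi_d(2c)$ by \eqref{eq:subadd}. Therefore
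\[2\psi_d(c)-\psi_d(2c)\le\Gamma_2(b_0,b_0)+2Y=O(\sqrt\eps X).\]
As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By complementation we may work with $k(k-1)\cdots1$. Let $\PP(\xi=j)=p_j\rho^j$. For $w=1-y/\rho$, equation \eqref{eq:renewal} gives
\[\sum_{j\ge0}\PP(\xi>j)w^j=\frac{1-\EE w^\xi}{1-w}=\rho\,\frac{\psi_d(y)}y.\]
By Lemma~\ref{lem:slow} and Karamata's Tauberian theorem \cite[Corollary 1.7.3]{BGT}, the function $m(n)$ is slowly varying and
\[m(n)\sim\rho\,n\,\psi_d(1/n)=\rho\,e^{h_d(\log n)}.\]
Theorem~\ref{thm:uchiyama} now gives
\[f_n\sim\frac{n!}{\rho^{n+1}}\,e^{-h_d(\log n)}.\]
Both formulas follow from Proposition~\ref{prop:solve} with $d=k-1$.
\end{proof}

The corollary follows from the behavior of $F$ at its singularity, in the manner of Flajolet, Gerhold, and Salvy \cite{FGS}.

\begin{proof}[Proof of Corollary~\ref{cor:prec}]
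Suppose that $f_n$ is P-recursive. Then $F$ satisfies a linear differential equation with polynomial coefficients. Hence $\phi(s)=F(\rho-e^{-s})=e^{s-h_d(s)}$ satisfies an equation
\[\sum_jq_j(e^{-s})\phi^{(j)}(s)=0,\]
in which the $q_j$ are polynomials that do not all vanish at $0$. Lemma~\ref{lem:F} and Cauchy's estimates give $\phi^{(j)}(s)=O(e^s)$ for each $j$. Therefore $\sum_jq_j(0)\phi^{(j)}(s)=O(1)$.

By variation of constants, $\phi$ differs from an exponential polynomial by $O(e^{s/2})$. So $e^{-h_d(s)}$ differs from an exponential polynomial by $O(e^{-s/2})$. Now $e^{-h_d(s)}\to0$, and an exponential polynomial that tends to $0$ does so exponentially fast. This contradicts $h_d(s)=o(s)$.
\end{proof}

\section{Future work}\label{sec:future}

Theorem~\ref{thm:general} does not determine the power of $n$ for a general pattern. In Theorem~\ref{thm:monotone} that power is zero for every $k$, although the correction comes closer to a power of $n$ as $k$ grows. We expect the same in general.

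\begin{conjecture}
For every nonempty uncovered set $S$, we have $f_n(S)=n!\,\rho^{-n}n^{o(1)}$.
\end{conjecture}

Patterns of length $3$ have two distinct counting sequences \cite{AA}, and Theorem~\ref{thm:monotone} treats one of them.

\begin{question}
Does $f_n(213)\rho^n/n!$ converge to a positive constant?
\end{question}

Our proof of Theorem~\ref{thm:general}(b) relies on the bound $T(x_n)=O(\log n)$, which can fail when $S$ is not uncovered. Our counterexample to monotonicity uses three patterns. We have not settled either of the following.

\begin{question}
Does Conjecture~\ref{conj:GP}\textup{(ii)} hold for sets that are not uncovered? Does Conjecture~\ref{conj:GP}\textup{(iii)} hold for every single pattern?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} K.~Anders and K.~Archer. Rooted forests that avoid sets of permutations. \emph{European J. Combin.}, 77:1--16, 2019.

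\bibitem{Arr} R.~Arratia. On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern. \emph{Electron. J. Combin.}, 6:N1, 1999.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CGZ} A.~R. Conway, A.~J. Guttmann, and P.~Zinn-Justin. $1324$-avoiding permutations revisited. \emph{Adv. in Appl. Math.}, 96:312--333, 2018.

\bibitem{DFLS} P.~Duchon, P.~Flajolet, G.~Louchard, and G.~Schaeffer. Boltzmann samplers for the random generation of combinatorial structures. \emph{Combin. Probab. Comput.}, 13:577--625, 2004.

\bibitem{Eri} K.~B. Erickson. Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.}, 151:263--291, 1970.

\bibitem{FGS} P.~Flajolet, S.~Gerhold, and B.~Salvy. On the non-holonomic character of logarithms, powers, and the $n$th prime function. \emph{Electron. J. Combin.}, 11(2):A2, 2005.

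\bibitem{GP} S.~Garg and A.~Peng. Classical and consecutive pattern avoidance in rooted forests. arXiv:2005.08889, 2020.

\bibitem{Ges} I.~M. Gessel. Symmetric functions and P-recursiveness. \emph{J. Combin. Theory Ser. A}, 53:257--285, 1990.

\bibitem{Kes} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{MT} A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A}, 107:153--160, 2004.

\bibitem{Reg} A.~Regev. Asymptotic values for degrees associated with strips of Young diagrams. \emph{Adv. Math.}, 41:115--136, 1981.

\bibitem{RenW} M.~Ren. Wilf equivalences for patterns in rooted labeled forests. arXiv:2007.12690, 2020.

\bibitem{RenS} M.~Ren. Stanley--Wilf limits for patterns in rooted labeled forests. arXiv:2310.02499, 2023.

\bibitem{Uch} K.~Uchiyama. A renewal theorem for relatively stable variables. \emph{Bull. Lond. Math. Soc.}, 52, 2020. arXiv:1911.10889.

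\end{thebibliography}

\end{document}
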